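\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Negative low-temperature Coulomb drag between disordered
two-dimensional electron layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Coulomb drag between two diffusive electron layers to
leading order in the inverse dimensionless conductance $1/g$, for unequal
layers and arbitrary screening. At low temperatures the frictional
$-T^2\ln T$ term is overtaken by a contribution that does not need
particle-hole asymmetry. We do the frequency sums for this contribution in
closed form and show that it is strictly negative, that is, opposite to
friction, for every repulsive interlayer interaction. The accepted value is
positive. We trace the difference to a singular term at zero momentum and
energy transfer. For identical, strongly screening layers the drag
resistivity tends to $-c\,(h/e^2)g^{-3}(\kappa d)^{-2}$, where $c$ is an
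explicit integral and $0.020<c<0.030$. The drag between two electron layers
should therefore change sign on cooling.
\end{abstract}

\maketitle

\section{Introduction}

Two conducting sheets that exchange no electrons are still coupled by the
Coulomb force, and a current in one of them produces a voltage in the other.
This Coulomb drag has been measured in electron-electron~\cite{gramila} and
electron-hole~\cite{sivan} double layers, and it has become a standard probe
of interlayer correlations~\cite{rmp}. We label the layers $L$ and $R$ and
define the drag conductivity by $j_R=\sigma_DE_L$. The drag resistivity is
$\rho_D=\sigma_D/\sigma_L\sigma_R$. With this convention, ordinary friction
between two electron layers gives $\rho_D>0$.

Zheng and MacDonald~\cite{zm} showed that diffusion changes the $T^2$ law of
clean layers into $\rho_D\propto-T^2\ln T$. Diagrammatic
calculations~\cite{ko,flensberg} confirmed this second-order result. It
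relies on particle-hole asymmetry and is therefore small as $(T/E_F)^2$.
Levchenko and Kamenev~\cite{lk} then discovered a process of third order in
the screened interaction which needs no asymmetry and survives as $T\to0$.
For identical layers with conductance $g\,e^2/h$, screening wavevector
$\kappa$ and separation $d\gg1/\kappa$, they reported
$\rho_D=+0.27\,(h/e^2)g^{-3}(\kappa d)^{-2}$. Their theory is the accepted
account of the low-temperature limit~\cite{rmp,lev26}, and it has been
carried over to graphene~\cite{schutt}.

In this paper we evaluate that process exactly and find that it has the
opposite sign. It is negative throughout the diffusive regime, for any pair
of layers and any repulsive interlayer interaction. For identical layers with
Coulomb coupling the low-temperature limit is
\begin{equation}
\rho_D=-\frac{h}{e^2}\,\frac{C}{4\pi^2g^3(1+\kappa d)^2}.
\label{main}
\end{equation}
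The coefficient $C$, given by Eq.~(\ref{C}), increases with $\kappa d$. It
lies between $0.21$ and $0.31$ at $\kappa d=0$, and between $0.79$ and $1.16$
for $\kappa d\to\infty$. The mechanism and the scale $g^{-3}(\kappa d)^{-2}$
are due to Ref.~\cite{lk}. The sign, the coefficient, and their determination
for general layers and screening are new.

The earlier calculation used real frequencies, where the integrals turn out
to converge only conditionally. We use imaginary frequencies, where all terms
have the same sign. Section II derives the drag conductivity from the
nonlinear sigma model. Section III includes screening, performs the frequency
sums and takes the dc limit. Section IV evaluates the low-temperature drag,
explains the disagreement with Ref.~\cite{lk}, and estimates the temperature
at which the sign changes. Section V is a summary.

\section{Sigma Model Derivation}

We set $\hbar=k_B=1$, measure conductivities in units of $e^2/\hbar$, take
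unit area, and write $\int_q=\int d^2q/(2\pi)^2$. Layer $i$ has density of
states $\nu_i$ (including spin), diffusion constant $D_i$, conductivity
$\sigma_i=\nu_iD_i$, and $g_i=2\pi\sigma_i\gg1$. There is no tunneling and no
magnetic field. The impurities in the two layers are independent; correlated
impurities give a separate effect~\cite{gyk}. We calculate the disorder
average for a macroscopic sample with $T\tau\ll1$, where $\tau$ is the
elastic scattering time. As in any expansion in $1/g$, the logarithmic
corrections $g^{-1}\ln(1/T\tau)$ must be small, and the low-temperature limit
is understood in that range.

Diffusive layers are described by the replica sigma model~\cite{fink,pbs}.
We decouple the interaction $V_{ij}(q)$ with potentials $\phi_i$, whose
action is $(2T)^{-1}\sum_n\int_q\phi_{i,n}^*(V^{-1})_{ij}\phi_{j,n}$. Here
$n$ labels the frequency $\omega_n=2\pi Tn$. Each layer contributes
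\begin{equation}
S=\int d^2r\Big\{\frac{\pi\nu}{4}{\rm Tr}
\big[D(\nabla Q-i[{\bf A},Q])^2-4(\epsilon+\phi)Q\big]
+\frac{\nu}{2T}\sum_n|\phi_n|^2\Big\}.
\label{action}
\end{equation}
The Hermitian matrix $Q$ carries fermionic Matsubara frequencies and replica
indices, and $Q^2=1$. The fields are diagonal in replicas, with
$\phi_{\epsilon\epsilon'}=\phi_n$ for $\epsilon-\epsilon'=\omega_n$. In zero
field the saddle point is $\Lambda={\rm sgn}\,\epsilon$. The source
${\bf A}$ is uniform and is regarded as the limit of a transverse field.
After $Q$ and $\phi$ have been integrated out, the conductivity is read from
\begin{equation}
S_{\rm eff}=2\pi\sum_{N>0}N\sum_{ij}\sigma_{ij}(i\omega_N)\,
{\bf A}_{i,N}^*\cdot{\bf A}_{j,N}.
\label{kubo}
\end{equation}

The action is unchanged by
$Q_{\epsilon\epsilon'}\to-Q_{-\epsilon',-\epsilon}$ (with replicas
transposed) together with $(\phi,{\bf A})\to-(\phi,{\bf A})$. This is
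particle-hole symmetry. The frictional drag of Ref.~\cite{zm} comes from
terms that break it and will be added in Sec.~IV. Because of the symmetry,
integration over $Q$ produces only vertices with an even number of legs. Each
vertex belongs to one layer. Its leading part is of order $g$ and is given by
the saddle point. We absorb the leading two-leg vertex into the screened
interaction $U_{ij}$, which then counts as $1/g$.

Consider a diagram for $\sigma_D$ with $I$ interaction lines, $v$ vertices
having four or more legs, and $v'$ residual two-leg vertices of order $g^0$.
Counting legs gives $2I+2\ge4v+2v'$, so the diagram is at most of order
$g^{v-I}\le g^{1-v-v'}$. A diagram vanishes if cutting one line separates the
two sources, because a transverse vector cannot mix with a scalar. The
sources therefore sit on different vertices with at least four legs each, and
$v\ge2$. It follows that $\sigma_D=O(1/g)$. Only one diagram has this order:
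two saddle-point four-leg vertices joined by three lines $U_{LR}$. This is
the process identified in Ref.~\cite{lk}. Intralayer interactions in the
triplet and Cooper channels cannot enter it, since all three lines run
between the layers.

To find the vertex we use the gauge of Kamenev and Andreev~\cite{ka}. A gauge
transformation leaves the form of Eq.~(\ref{action}) unchanged and replaces
the fields by ${\bf a}_n={\bf A}_n-\nabla\lambda_n$ and
$\tilde\phi_n=\phi_n+i\omega_n\lambda_n$. Write
$Q=W+\Lambda\sqrt{1-W^2}$, where $W$ connects frequencies of opposite sign.
The terms linear in both $W$ and the fields are
$\pi\nu\,{\rm Tr}[(iD(\nabla\cdot{\bf a})\Lambda-\tilde\phi)W]$. They vanish
for $\lambda_n=i\,{\rm sgn}(n)\phi_n/(Dq^2+|\omega_n|)$. In this gauge
${\bf a}_n$ is the uniform field ${\bf A}_n$ plus the longitudinal field
\begin{equation}
{\bf a}_n({\bf q})={\rm sgn}(n)\,
\frac{{\bf q}\,\phi_n({\bf q})}{Dq^2+|\omega_n|}.
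\label{a}
\end{equation}
Setting $W=0$ gives the two-leg vertex, which is the usual polarization
function $\Pi=\sigma q^2/(Dq^2+|\omega_n|)$.

The saddle-point value of $W$ is now of second order in the fields. To fourth
order we need only
\begin{equation}
\frac{\pi\nu}{2}\sum_{\epsilon>0>\epsilon'}\int_q
\Big[(Dq^2+\epsilon-\epsilon')|W_{\epsilon\epsilon'}|^2
-2D\big(J^*_{\epsilon\epsilon'}W_{\epsilon\epsilon'}+{\rm c.c.}\big)\Big],
\qquad J={\bf a}\cdot\Lambda{\bf a}.
\end{equation}
The minimum over $W$ is
$-2\pi\sigma D\sum\int_q|J_{\epsilon\epsilon'}|^2/(Dq^2+\epsilon-\epsilon')$.
Put $\epsilon-\epsilon'=\omega_n$ and $\epsilon=2\pi T(j-\frac12)$ with
$1\le j\le n$. Symmetrizing in the two fields gives
\begin{equation}
J_{\epsilon\epsilon'}=\sum_{n_1+n_2=n}\eta_j(n_1,n_2)\,
{\bf a}_{n_1}\!\cdot{\bf a}_{n_2},\qquad
\eta_j=\frac{{\rm sgn}(j-\frac12-n_1)+{\rm sgn}(j-\frac12-n_2)}{2}.
\end{equation}
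If $n_1\le0$ or $n_2\le0$, then $\eta_j=0$ for every $j$. Otherwise $\eta_j$
equals $-1$ for the first $\min(n_1,n_2)$ values of $j$, equals $+1$ for the
last $\min(n_1,n_2)$ values, and vanishes in between. Hence
$\sum_j\eta_j(n_1,n_2)\eta_j(n_3,n_4)=2\min(n_1,n_2,n_3,n_4)$, and the
four-leg vertex is
\begin{equation}
S_4=-4\pi\sigma D\sum_{n_1+n_2=n_3+n_4}\min(n_1,n_2,n_3,n_4)\int_q
\frac{({\bf a}_{n_3}\!\cdot{\bf a}_{n_4})^*_{\bf q}\,
({\bf a}_{n_1}\!\cdot{\bf a}_{n_2})_{\bf q}}{Dq^2+\omega_{n_1+n_2}},
\label{S4}
\end{equation}
where all four integers are positive.

By Eq.~(\ref{a}), the longitudinal fields have the correlator
\begin{equation}
\langle a^\alpha_{i,n}a^{\beta*}_{j,n}\rangle
=T\hat q^\alpha\hat q^\beta\,{\cal V}_{ij}(q,\omega_n),\qquad
{\cal V}_{ij}(q,\omega)=\frac{q^2U_{ij}}{(D_iq^2+\omega)(D_jq^2+\omega)}.
\label{corr}
\end{equation}
The sign and normalization of Eq.~(\ref{S4}) can be checked on a single
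layer. Contracting one pair of fields gives
$\delta\sigma=-4\sigma DT\sum_{n>0}[\min(n,N)/N]
\int_q{\cal V}(q,\omega_n)/(Dq^2+\omega_{n+N})$. For Coulomb screening
${\cal V}=1/\sigma(Dq^2+\omega_n)$, and we recover the known singlet
correction $\delta\sigma=-(1/2\pi^2)\ln(1/T\tau)$~\cite{aal}.

The drag term in $S_{\rm eff}$ is $-\langle S_{4,L}S_{4,R}\rangle$. The
source can be placed in two ways on each vertex. The pair
${\bf a}_{n_1}\cdot{\bf a}_{n_2}$ can be contracted in two ways, and the
average over the direction of ${\bf q}$ gives a factor $1/2$. From now on we
write ${\cal V}$ for ${\cal V}_{LR}$. Comparison with Eq.~(\ref{kubo}) yields
\begin{multline}
\sigma_D(i\omega_N)=-\frac{32\pi T^3}{N}\,\sigma_L\sigma_RD_LD_R
\sum_{n_1,n_2\ge1}m^2\\
\times\int_{q_1}\!\int_{q_2}\cos^2\theta\,
\frac{{\cal V}(q_1,\omega_{n_1}){\cal V}(q_2,\omega_{n_2})
{\cal V}(q,\omega_{n_1+n_2-N})}
{(D_Lq^2+\omega_{n_1+n_2})(D_Rq^2+\omega_{n_1+n_2})}.
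\label{mats}
\end{multline}
Here ${\bf q}={\bf q}_1+{\bf q}_2$, and $\theta$ is the angle between
${\bf q}_1$ and ${\bf q}_2$. The integer $m$ is $\min(n_1,n_2,N,n_1+n_2-N)$,
and only terms with $m>0$ are included.

\section{Screening and the dc Limit}

The screened interaction is $U=(1+V\Pi)^{-1}V$. Inserting it in
Eq.~(\ref{corr}) gives
\begin{equation}
{\cal V}(q,\omega)=\frac{q^2V_{LR}(q)}{(\omega+\gamma_+)(\omega+\gamma_-)},
\end{equation}
where the charge relaxation rates $\gamma_+\ge\gamma_-$ are the eigenvalues
of the real symmetric matrix
\begin{equation}
\Gamma_{ij}=D_iq^2\delta_{ij}+q^2\sqrt{\sigma_i\sigma_j}\,V_{ij}(q).
\end{equation}
We make two assumptions about the interaction. It is repulsive between the
layers, meaning that $V_{LR}(q)\ge0$ and is not identically zero. It is also
stable, meaning that $\gamma_-\ge D_0q^2$ for some $D_0>0$. The second
condition holds with $D_0=\min(D_L,D_R)$ whenever $V_{ij}$ is positive
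semidefinite. The Coulomb interaction satisfies both, with or without gates.

We write ${\cal V}(q,\omega)=\int_0^\infty dt\,e^{-\omega t}
\tilde{\cal V}(q,t)$. Since $\gamma_+-\gamma_-\ge2\Gamma_{LR}$,
\begin{equation}
\tilde{\cal V}(q,t)=q^2V_{LR}\,
\frac{e^{-\gamma_-t}-e^{-\gamma_+t}}{\gamma_+-\gamma_-},\qquad
0\le\tilde{\cal V}(q,t)\le\frac{e^{-D_0q^2t}}{2\sqrt{\sigma_L\sigma_R}}.
\label{Vt}
\end{equation}
All five propagators in Eq.~(\ref{mats}) can be written as Laplace integrals.
We assign times $s_L$ and $s_R$ to the two diffusion poles and $s_0$ to the
line with momentum $q$. The other two lines get times $t_1-s$ and $t_2-s$,
where $s=s_L+s_R+s_0$. With $x=\pi Tt_1$ and $y=\pi Tt_2$,
\begin{equation}
\sigma_D(i\omega_N)=-32\pi T^3\sigma_L\sigma_RD_LD_R
\int d\mu\;\frac{Z_N(x,y)}{N}\,e^{2\pi TNs_0},
\label{laplace}
\end{equation}
where $Z_N=\sum m^2e^{-2n_1x-2n_2y}$ and
\begin{multline}
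d\mu=dt_1dt_2\,ds_Lds_Rds_0\,\frac{d^2q_1d^2q_2}{(2\pi)^4}\,\cos^2\theta\;
e^{-q^2(D_Ls_L+D_Rs_R)}\\
\times\tilde{\cal V}(q,s_0)\,\tilde{\cal V}(q_1,t_1-s)\,
\tilde{\cal V}(q_2,t_2-s).
\label{mu}
\end{multline}
All times are positive and $s<\min(t_1,t_2)$. The measure $d\mu$ is
nonnegative and does not depend on $N$. By symmetry it is enough to consider
$t_1>t_2$.

The sum $Z_N$ is elementary. Let $X=e^{-2x}$ and $Y=e^{-2y}$, and use
$m^2=\sum_{j=1}^m(2j-1)$. The condition $m\ge j$ means that $j\le N$ and
$n_{1,2}=j+l_{1,2}$, with $l_{1,2}\ge0$ and $l_1+l_2\ge N-j$. Summing the
geometric series in $l_1$ and $l_2$ gives
\begin{equation}
Z_N=\frac{1}{X-Y}\sum_{j=1}^N(2j-1)
\Big[\frac{X^{N+1}Y^j}{1-X}-\frac{Y^{N+1}X^j}{1-Y}\Big].
\end{equation}
We now use
\[
\sum_{j=1}^N(2j-1)Y^j=\frac{Y(1+Y)(1-Y^N)}{(1-Y)^2}-\frac{2NY^{N+1}}{1-Y}.
\]
The terms proportional to $2N$ cancel, and
\begin{equation}
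Z_N=\frac{e^{-2N(x+y)}\,[\chi_N(x)-\chi_N(y)]}
{8\sinh(x-y)\sinh x\sinh y},\qquad
\chi_N(x)=(e^{2Nx}-1)\coth x.
\label{Z}
\end{equation}

The momentum integrals can be done when $\tilde{\cal V}$ has the form
$e^{-D_*q^2t}$. We need this case both to control convergence and for the
low-temperature limit. Expanding in $\alpha$ and integrating term by term,
\begin{align}
\int_{q_1}\!\int_{q_2}\cos^2\theta\,
e^{-p_1q_1^2-p_2q_2^2-2\alpha{\bf q}_1\cdot{\bf q}_2}
&=\frac{1}{32\pi^2}\sum_{j\ge0}\frac{2j+1}{j+1}
\frac{\alpha^{2j}}{(p_1p_2)^{j+1}}\nonumber\\
&=-\frac{1}{32\pi^2}\frac{\partial}{\partial\alpha}
\frac{\ln(1-\alpha^2/p_1p_2)}{\alpha}.
\end{align}
Define $u_i=D_i/D_*$ and $\alpha_0=u_Ls_L+u_Rs_R$. After $D_*$ is scaled out
of the momenta, Eq.~(\ref{mu}) has $\alpha=\alpha_0+s_0$ and
$p_{1,2}=t_{1,2}-s_L-s_R+\alpha_0$. The $p$'s do not depend on $s_0$, so the
$s_0$ integrand is a total derivative, with $\alpha$ running from $\alpha_0$
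to $p_2$. At fixed $t_1>t_2$ the measure therefore integrates to
$dt_1dt_2\,K(t_1,t_2)/32\pi^2D_*^2$, where
\begin{equation}
K(t_1,t_2)=\int_{s_L+s_R<t_2}\!ds_Lds_R
\Big[\frac{1}{p_2}\ln\frac{p_1}{p_1-p_2}
+\frac{1}{\alpha_0}\ln\Big(1-\frac{\alpha_0^2}{p_1p_2}\Big)\Big].
\label{K}
\end{equation}
This function is homogeneous of degree one. Equation~(\ref{mu}) shows that it
is positive and decreases as $u_L$ or $u_R$ increases. We denote it by $K_0$
for $u_L=u_R=0$ and by $K_1$ for $u_L=u_R=1$. In these two cases
\begin{align}
K_0(1,r)&=r\,{\rm Li}_2(r)+\tfrac r2\ln^2(1-r)+\ln(1-r)+r,\\
K_1(1,r)&=\tfrac r2\ln(1-r)-2r+2\sqrt r\,{\rm artanh}\sqrt r,
\end{align}
and integration term by term gives
\begin{equation}
\int_0^1\!dr\,\frac{1+r}{r}K_0(1,r)=1+\frac{\pi^2}{12},\qquad
\int_0^1\!dr\,\frac{1+r}{r}K_1(1,r)=\frac{16}{3}\ln2-\frac{77}{24}.
\label{moments}
\end{equation}

We can now continue Eq.~(\ref{laplace}) to complex $N$. Let $f(x)=x\coth x$,
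so that $\chi_N(x)=2Nf(x)\int_0^1dz\,e^{2Nxz}$. For $x>0$ we have
$0<f'<1<f$. For ${\rm Re}\,N\ge0$ it follows that
$|\chi_N'(x)|\le2|N|(1+|N|)f(x)e^{2x{\rm Re}N}$. Using $\pi Ts_0\le y<x$ and
$\sinh z\ge z$ in Eq.~(\ref{Z}), we obtain
\begin{equation}
\Big|\frac{Z_N}{N}e^{2\pi TNs_0}\Big|\le
\frac{1+|N|}{4}\,\frac{f(x)}{y\sinh x}.
\label{dom}
\end{equation}
By Eq.~(\ref{Vt}), the weight of $d\mu$ at fixed $t_1,t_2$ is at most a
constant times $K_0$. With $y=rx$, the integral of the bound (\ref{dom}) is
therefore at most a constant times
\[
(1+|N|)\int_0^\infty\frac{xf(x)\,dx}{\sinh x}\int_0^1\frac{K_0(1,r)\,dr}{r},
\]
which is finite. Thus Eq.~(\ref{laplace}) defines a function that is analytic
for ${\rm Re}\,N>0$, continuous up to the imaginary axis, and at most linear
in $|N|$. By Carlson's theorem it is the physical
continuation~\cite{baym}. The same bound allows us to take $N\to0$ under the
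integral. The dc drag conductivity is
\begin{equation}
\sigma_D=-8\pi T^3\sigma_L\sigma_RD_LD_R\int d\mu\;\Phi(\pi Tt_1,\pi Tt_2),
\label{dc}
\end{equation}
with
\begin{equation}
\Phi(x,y)=\frac{x\coth x-y\coth y}{\sinh(x-y)\,\sinh x\,\sinh y}.
\label{Phi}
\end{equation}

Equations (\ref{dc}) and (\ref{Phi}) are our central result. Since
$x\coth x$ is increasing, $\Phi$ is positive. {\it The drag conductivity at
order $1/g$ is therefore strictly negative, for any two diffusive layers, any
stable interaction that is repulsive between them, and any temperature in the
diffusive regime.} The integral converges absolutely. It is cut off
exponentially at times longer than $1/T$, so it is insensitive to relaxation
rates that are small compared with $T$.

\section{Low-Temperature Results and Discussion}

For the Coulomb interaction, $V_{LL}=V_{RR}=2\pi e^2/q$ and
$V_{LR}=V_{LL}e^{-qd}$. At small $q$ the trace and determinant of $\Gamma$
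give $\gamma_+\simeq2\pi e^2(\sigma_L+\sigma_R)q$ and $\gamma_-\simeq D_*q^2$,
where
\begin{equation}
D_*=\frac{\sigma_L\sigma_R}{\sigma_L+\sigma_R}
\Big(\frac1{\nu_L}+\frac1{\nu_R}+4\pi e^2d\Big).
\end{equation}
For identical layers $D_*=(1+\kappa d)D$, with $\kappa=2\pi e^2\nu$. Let
$T\to0$ at fixed $Tt$ and $q^2/T$. Then
$\tilde{\cal V}\to e^{-D_*q^2t}/(\sigma_L+\sigma_R)$. The bound in
Eq.~(\ref{Vt}) is invariant under this scaling, so the limit can be taken
inside Eq.~(\ref{dc}). All powers of $T$ cancel, and in ordinary units
\begin{equation}
\rho_D=-\frac{h}{e^2}\,\frac{2\,u_Lu_R\,C(u_L,u_R)}{\pi^2(g_L+g_R)^3},
\qquad u_i=\frac{D_i}{D_*},
\label{plateau}
\end{equation}
where
\begin{equation}
C(u_L,u_R)=\int_0^\infty dx\int_0^xdy\;\Phi(x,y)\,K(x,y).
\label{C}
\end{equation}
For identical layers $u_L=u_R=1/(1+\kappa d)$, which gives Eq.~(\ref{main}).
The monotonicity of $K$ shows that $C$ rises from $C(1,1)$ to
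$C_0\equiv C(0,0)$ as $\kappa d$ goes from zero to infinity. For
$\kappa d\gtrsim1$ the limit is reached when $T$ is well below both $1/\tau$
and $T_0=D\kappa/d$. For unequal layers with $u_L,u_R\ll1$,
Eq.~(\ref{plateau}) becomes
\begin{equation}
\rho_D=-\frac{h}{e^2}\,
\frac{C_0}{2\pi^2\,g_Lg_R(g_L+g_R)\,\kappa_L\kappa_Rd^2}.
\end{equation}

The size of $C$ can be fixed analytically. Putting $y=rx$, we have
\begin{align}
C&=\int_0^1dr\,\frac{1+r}{r}K(1,r)\,w(r),\\
w(r)&=\int_0^\infty dx\,\frac{x^2\,G(x,y)}{\sinh x}\,
\frac{y}{\sinh y}\,\frac{x-y}{\sinh(x-y)},
\end{align}
where the partial fractions of $\coth$ give
\begin{equation}
G(x,y)=\frac{f(x)-f(y)}{x^2-y^2}
=\sum_{j\ge1}\frac{2\pi^2j^2}{(x^2+\pi^2j^2)(y^2+\pi^2j^2)}.
\end{equation}
This decreases with $y$, so $f'(x)/2x\le G\le[f(x)-1]/x^2$. The function
$\ln(z/\sinh z)$ is concave, so the product of the last two factors in $w$
lies between $x/\sinh x$ and $(x/2)^2/\sinh^2(x/2)$. Hence
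\begin{align}
w(r)&\ge\frac12\int_0^\infty\frac{x^2f'(x)\,dx}{\sinh^2x}
=\frac{\zeta(3)}{2}-\frac16,\label{wlow}\\
w(r)&\le\frac14\int_0^\infty\frac{x^2[f(x)-1]\,dx}{\sinh x\,\sinh^2(x/2)}
=\frac{\zeta(3)}{4}+\frac13.\label{wup}
\end{align}
To evaluate Eq.~(\ref{wlow}), note that $x^2f'/\sinh^2x$ equals
$2x^3/(3\sinh^2x)$ plus the derivative of $x^3\cosh x/(3\sinh^3x)$. With
$x=2z$, the right side of Eq.~(\ref{wup}) becomes the integral of
$4z^3/\sinh^22z+2z^2/\sinh2z-z^2f'(z)/\sinh^2z$. The remaining integrals are
$\int_0^\infty x^3dx/\sinh^2x=\frac32\zeta(3)$ and
$\int_0^\infty x^2dx/\sinh x=\frac72\zeta(3)$. Combining these bounds with
Eq.~(\ref{moments}),
\begin{equation}
0.79<C_0<1.16,\qquad 0.21<C(1,1)<0.31.
\label{bounds}
\end{equation}
The coefficient $c=C_0/4\pi^2$ thus lies between $0.020$ and $0.030$. The
same integrals give the exact values $w(0)=\frac12$,
$w(\frac12)=\frac12\zeta(3)$ and $w(1)=\frac12\zeta(3)-\frac16$. A parabola
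through these three points gives $C_0\approx0.9$ and $c\approx0.023$. These
last two figures are estimates, whereas Eq.~(\ref{bounds}) is a strict bound.

We now compare with Ref.~\cite{lk}. Let $B(\omega)=\omega\coth(\omega/2T)$
and $\omega=\omega_1+\omega_2$, with real frequencies, and define
\begin{equation}
{\cal F}=[B'(\omega_1)+B'(\omega_2)]\,
[B(\omega_1)+B(\omega_2)-B(0)-B(\omega)].
\end{equation}
For $t\ne0$ the Fourier transform of $B$ is
$\tilde B(t)=-\pi T^2/\sinh^2\pi Tt$. For $t_1,t_2>0$ the transform of
$i{\cal F}$, with kernel $e^{i\omega_1t_1+i\omega_2t_2}/(2\pi)^2$, is then
\[
(t_1+t_2)\tilde B(t_1)\tilde B(t_2)
-(t_1-t_2)\tilde B(t_1-t_2)\,[\tilde B(t_2)-\tilde B(t_1)]=-2\pi T^3\Phi.
\]
Terms supported at $t_1=0$ or $t_2=0$ do not contribute, because at fixed
momenta the weight of $d\mu$ vanishes there at least cubically.
Equation~(\ref{dc}) is therefore equivalent to
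\begin{multline}
\sigma_D=4\sigma_L\sigma_RD_LD_R\int_{q_1}\!\int_{q_2}\cos^2\theta
\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\;i{\cal F}\\
\times\frac{{\cal V}(q_1,-i\omega_1){\cal V}(q_2,-i\omega_2)
{\cal V}(q,-i\omega)}{(D_Lq^2-i\omega)(D_Rq^2-i\omega)},
\label{real}
\end{multline}
provided that the frequencies are integrated first. This has the same thermal
factors and the same sign as the Keldysh expression, Eq.~(6) of
Ref.~\cite{lk}, which is an independent check on our continuation. The two
differ by the factor $\cos^2\theta$ and by a positive normalization, and
neither affects the sign argument.

The disagreement arises in the evaluation. The integrand of Eq.~(\ref{real})
is not absolutely integrable near $q=\omega=0$. There
$i{\cal F}\simeq2i\omega B''(\omega_1)[B(\omega_1)-B(0)]$, and in the
low-temperature limit the singular factor is
\begin{equation}
\int_q\frac{i\omega}{(D_Lq^2-i\omega)(D_Rq^2-i\omega)(D_*q^2-i\omega)}
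=\frac{{\cal L}}{4\pi D_*}
\Big[{\rm P}\frac{1}{i\omega}-\pi\delta(\omega)\Big],
\label{delta}
\end{equation}
where ${\cal L}=\int_0^\infty dz/[(1+z)(1+u_Lz)(1+u_Rz)]$. The delta function
appears because the integrand is analytic in the upper half plane for every
$q\ne0$. The frequency contour can be moved above the origin before $q$ is
integrated, and so $1/\omega$ means $1/(\omega+i0)$. A finite sample size or
a small damping of the diffusion poles leads to the same prescription.

If the momenta are integrated first and only $\omega\ne0$ is kept, the delta
function is lost. Using
$\int_{q_1}(D_*^2q_1^4+\omega_1^2)^{-1}=1/8D_*|\omega_1|$, one finds that
this replaces $C$ by
\begin{equation}
C-\frac{\pi^2}{4}\,{\cal L}\int_0^\infty\frac{dz}{z}\,f''(z)[f(z)-1].
\end{equation}
The integral is positive and ${\cal L}\simeq\ln\kappa d$ for $\kappa d\gg1$.
The outcome is then a spurious positive drag. Reference~\cite{lk} integrates
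over momenta first and also drops $D_iq^2$ from the diffusion poles, which
turns this logarithm into a divergence. In the notation of note 24 of that
paper, as $x\to0$ one has ${\cal F}_1\propto x$, a nonzero negative limit for
${\cal F}_2$, and $M(x,y)\to\pi^2/16y$. The integral to which the value
$0.27$ is assigned thus has a positive $dx/x$ singularity and, as written,
does not converge.

The measured drag also contains the frictional term. For identical electron
layers with $\kappa d\gg1$, mean free path $l$ and $g=k_Fl$, it
is~\cite{zm,ko}
\begin{equation}
\rho_D^{\rm fr}=\frac{h}{e^2}\frac{(T/E_F)^2}{(\kappa d)^2}\times
\begin{cases}
\pi\ln(T_0/T)/(24g^2),& l\ll d,\\[2pt]
\pi\zeta(3)/[32(k_Fd)^2],& l\gg d.
\end{cases}
\end{equation}
For $l\ll d$ its ratio to the magnitude of Eq.~(\ref{main}) is
$(2\pi^3/3C_0g)(T\tau)^2\ln(T_0/T)$. Deep in the diffusive regime the
$-T^2\ln T$ law is therefore a small correction to a negative constant. For
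$l\gg d$ the two terms cancel at
\begin{equation}
T_*=\Big[\frac{8C_0}{\pi^3\zeta(3)}\Big]^{1/2}\frac{E_F\,k_Fd}{g^{3/2}},
\end{equation}
where the prefactor lies between $0.41$ and $0.50$. This temperature is
inside the diffusive regime when $k_Fd\ll\sqrt g$. The same scale appears in
Ref.~\cite{lk} as the onset of a positive plateau. We find instead that the
drag passes through zero there.

As an example, take GaAs layers with density
$1.5\times10^{11}\,{\rm cm}^{-2}$, $d=30$~nm and $g=20$. The mobility is then
about $3\times10^4\,{\rm cm^2/Vs}$, with $\kappa d\approx6$ and
$E_F\approx60$~K. Equations (\ref{main}) and (\ref{bounds}) place the plateau
between $-0.3$ and $-2$~m$\Omega$, and $T_*$ is of order 1~K. The sample must
be large enough for mesoscopic fluctuations of the drag~\cite{na} to average
out.

A further test is offered by changing one layer from electrons to holes. A
hole layer is a nearly full band of electrons, so Eq.~(\ref{dc}), read as a
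relation between electric current and electric field, keeps its sign. The
frictional term reverses. In an electron-hole double layer the two
contributions therefore add, and the drag saturates without crossing zero.

\section{Summary}

We have obtained the drag between two diffusive layers at leading order in
$1/g$ as an absolutely convergent integral with an integrand of one sign,
Eq.~(\ref{dc}). For every repulsive interlayer interaction this contribution
is opposite to the friction between electron layers. For Coulomb coupling it
tends at low temperatures to the constant in Eq.~(\ref{plateau}), which holds
for unequal layers and any $\kappa d$. This constant dominates the
$-T^2\ln T$ term and replaces the positive plateau reported earlier. We
predict that the drag between two electron layers of moderate mobility
changes sign on cooling and then saturates at a negative value.

\end{document}
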